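\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbf{Z}}
\def\RR{\mathbf{R}}
\def\QQ{\mathbf{Q}}
\def\FF{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\OO{\mathcal{O}}
\def\CC{\mathcal{C}}
\def\CG{\mathcal{G}}
\def\CM{\mathcal{M}}
\def\CS{\mathcal{S}}
\def\CT{\mathcal{T}}
\def\p{\mathfrak{p}}
\newcommand{\qa}[2]{\left(\frac{#1,#2}{\QQ}\right)}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
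\newtheorem{definition}[theorem]{Definition}

\title{Local Points on All Atkin--Lehner Twists of Shimura Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X^D_0(N)$ be a Shimura curve or modular curve of squarefree level, and let $F$ be a finite extension of $\QQ_p$. We give necessary and sufficient conditions for an arbitrary Atkin--Lehner twist of $X^D_0(N)$ to have an $F$-rational point. The twist need not be quadratic, and nothing is assumed about $p$ or about ramification. For quadratic twists over $\QQ$ this settles the ramified primes dividing $2DN$, and it completes the answer to a question of Ellenberg on twists of $X_0(N)$.
\end{abstract}

\maketitle

Fix coprime squarefree positive integers $D$ and $N$, where $D$ has an even number of prime factors. Let $X=X^D_0(N)_{/\QQ}$ be the associated Shimura curve, which is $X_0(N)$ if $D=1$. Its Atkin--Lehner involutions $w_m$ are indexed by the group $W$ of positive divisors of $DN$, multiplied modulo squares. Over a field $F$ of characteristic zero, a continuous homomorphism $\chi:G_F\to W$ defines a twist $X^\chi$ with
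$$X^\chi(F)=\{P\in X(\overline F):\ \sigma P=w_{\chi(\sigma)}P\text{ for all }\sigma\in G_F\}.$$
For squarefree $d$, the twist by $w_m$ and $\QQ(\sqrt d)$ is written $C^D(N,d,m)$. Ellenberg \cite{El} asked when $C^1(N,d,N)$, which parametrizes quadratic $\QQ$-curves, has points over every completion of $\QQ$.

Local points on the untwisted curves were studied by Jordan and Livn\'e \cite{JL} and by Ogg \cite{Ogg}; see \cite{JLV} for other $p$-adically uniformized varieties. Ozman \cite{Oz12} treated Ellenberg's question at the primes which do not ramify in both $\QQ(\sqrt d)$ and $\QQ(\sqrt{-N})$, and obtained partial results for polyquadratic twists \cite{Oz13}. Stankewicz \cite{St14} gave criteria for $C^D(N,d,m)(\QQ_p)$ to be nonempty whenever $p$ is unramified in $\QQ(\sqrt d)$ or $p\nmid 2DN$. For ramified $p\mid 2DN$ we know only of special cases. In particular, regular models are used in \cite[\S2]{St15} to rule out points on twists of certain curves $X^D_0(p)$ in which every prime factor of $Dp$ is $1 \bmod 4$, and Najman and Trbovi\'c \cite{NT} study hyperelliptic $X_0(N)$ through their equations.

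Our main result, Theorem \ref{Main}, decides whether $X^\chi(F)$ is empty for \emph{every} prime $p$, \emph{every} finite extension $F/\QQ_p$ and \emph{every} $\chi$. Theorem \ref{Quadratic} spells it out for ramified quadratic twists over $\QQ_p$. For the involution $w_{DN}$ the missing primes behave as follows.

\begin{corollary*}[\ref{Fricke}, partial] Suppose that $DN$ is composite and that $p\mid 2DN$ ramifies in $\QQ(\sqrt d)$. Let $q$ range over the odd primes other than $p$.
\begin{itemize}
\item If $p$ is odd, then $C^D(N,d,DN)(\QQ_p)\neq\emptyset$ exactly when
$$\leg{-d/p}{p}=1,\qquad \leg{-p}{q}=\begin{cases}-1&q\mid D\\ 1&q\mid N,\end{cases}\qquad \leg{-DN/p}{p}=\begin{cases}1&p\mid D\\ -1&p\mid N.\end{cases}$$
\item If $p=2$, then $C^D(N,d,DN)(\QQ_2)\ne\emptyset$ exactly when one of the following holds.
\begin{enumerate}
\item All $q\mid D$ are $5$ or $7\bmod 8$, all $q\mid N$ are $1$ or $3\bmod 8$, and the Hilbert symbol $(-5DN,-2d)_2$ is $1$.
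\item All $q\mid D$ are $3\bmod 4$, all $q\mid N$ are $1\bmod 4$, and $d$ is odd.
\end{enumerate}
\end{itemize}
\end{corollary*}

Corollary \ref{Ellenberg} gives the resulting complete answer to Ellenberg's question. At a ramified prime $p\nmid 2DN$ the existence of a point does not depend on $d$. At the remaining primes it can.

\begin{example*}[\ref{Ex26}] If $2$ ramifies in $\QQ(\sqrt d)$, then $C^{26}(1,d,26)$ has a $\QQ_2$-point if and only if $d\equiv 7\bmod 8$ or $d\equiv 10,14\bmod 16$.\end{example*}

The method of regular models leads to wild quotient singularities when $p=2$ \cite[\S4.3]{St14}, and we avoid it. Instead, we attach to a general supersingular point a homomorphism from $G_F$ to a finite group of rotations in a definite quaternion algebra. The point then maps to a twist of the conic of that algebra, by the \v Cerednik--Drinfeld uniformization if $p\mid D$ and by the Gross--Hopkins period map otherwise. Points on this conic are governed by a Hilbert symbol. To return from the conic to the curve we find a fixed vertex or edge in a tree of isogenies, as Elkies did for $\QQ$-curves \cite{Elk}. Our treatment of ordinary points, and of nodes in the tame case, is close to that of \cite{Oz12,St14,St15}.

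Section \ref{SecQuat} classifies the relevant homomorphisms and their conics, and Section \ref{SecShim} relates them to points of $X^\chi$. The general criterion is proved in Section \ref{SecMain} and applied to quadratic twists in Section \ref{SecQuad}.

\section{Quaternion Arithmetic}\label{SecQuat}

\subsection{Notation}

Let $F/\QQ_p$ be finite, with ramification index $e$, residue degree $f$, residue field $k_F$, inertia group $I_F$ and Hilbert symbol $(\ ,\ )_F$. Let $\phi\in G_F$ be a Frobenius lift. We normalize $v$ by $v(p)=1$ and put $v_F=ev$. Choose $u\in\ZZ_p^\times$ so that $\QQ_{p^2}=\QQ_p(\sqrt u)$ is the unramified quadratic extension, with $u=5$ if $p=2$. For $\sigma\in G_{\QQ_p}$, let $\deg\sigma\in\ZZ/2\ZZ$ be its image in $\Gal(\QQ_{p^2}/\QQ_p)$.

Let $\CS\supset W$ be the group of positive squarefree integers, multiplied modulo squares. For $\alpha\in F^\times$ let $\kappa_\alpha:G_F\to\ZZ/2\ZZ$ be the character of $F(\sqrt\alpha)$. For $a\in\CS$ let $[a,\alpha]:G_F\to\CS$ be the map $\sigma\mapsto a^{\kappa_\alpha(\sigma)}$. Thus $C^D(N,d,m)$ is the twist by $[m,d]$. Given $\chi:G_F\to W$, we set
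$$\psi=\chi\cdot[p,u]:G_F\to\CS .$$
We write $p\mid\chi$ if $p$ divides some value of $\chi$.

Let $M$ be the prime-to-$p$ part of $N$. Put $D'=D/p$ if $p\mid D$, and $D'=Dp$ otherwise. Let $B'$ be the definite quaternion $\QQ$-algebra of discriminant $D'$, let $\Gamma=B'^\times/\QQ^\times$, and let $\nu:\Gamma\to\CS$ be induced by the reduced norm. Set $\epsilon=1$ if $F$ splits $B'$ and $\epsilon=-1$ otherwise. So $\epsilon=-1$ exactly when $p\nmid D$ and $[F:\QQ_p]$ is odd.

For the imaginary quadratic order $R_\Delta$ of discriminant $\Delta$, put
$$e_{D,N}(\Delta)=h(\Delta)\prod_{q\mid D}\left(1-\left\{\frac\Delta q\right\}\right)\prod_{q\mid N}\left(1+\left\{\frac\Delta q\right\}\right).$$
Here $\{\frac\Delta q\}$ is $1$ if $q$ divides the conductor, and is the Kronecker symbol otherwise. This number is nonzero exactly when $R_\Delta$ embeds optimally, at every prime, in an Eichler order of level $N$ in the algebra of discriminant $D$. By Eichler's theorem it then embeds optimally in some global such order. This holds for definite algebras too \cite[III.5]{Vi}.

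\subsection{Finite subgroups of $\Gamma$}

From now on $i$ and $j$ denote anticommuting pure quaternions in $B'$, with $i^2=-a$ and $j^2=-b$ for some $a,b\in\CS$.

\begin{lemma}\label{Groups} A finite subgroup $H\subset\Gamma$ is of one of the following kinds.
\begin{enumerate}
\item A $2$-group. It is then $1$, $\langle i\rangle$ or $\langle i,j\rangle$, or else $\langle 1+i\rangle$ or $\langle 1+i,j\rangle$ with $i^2=-1$.
\item A cyclic or dihedral group $C_3\rtimes H_2$, where $H_2$ is a $2$-group.
\item $A_4$ or $S_4$. In this case $B'\cong\qa{-1}{-1}$ and $\nu(H)\subset\{1,2\}$.
\end{enumerate}
Elements of order $3$, $4$ and $6$ have $\nu=1$, $2$ and $3$ respectively, and $\#\nu(H)\le4$.
\end{lemma}

\begin{proof} The group $\Gamma$ embeds in $SO_3(\RR)$, so $H$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. Each of these is generated by two elements. A rotation $\gamma\in\Gamma$ through an angle $\vartheta$ has $2+2\cos\vartheta=\tr(\gamma)^2/\N(\gamma)\in\QQ$. Hence a nontrivial $\gamma\in H$ has order $2,3,4$ or $6$, and this ratio is $0,1,2$ or $3$ respectively. Distinct commuting involutions lift to anticommuting pure quaternions, and $\nu$ is trivial on $A_4$. All assertions follow.\end{proof}

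For a prime $q\nmid Dp$, the group $\Gamma$ acts on the Bruhat--Tits tree of $B'\otimes\QQ_q$. Let $\CT_q$ be the set of vertices if $q\nmid M$, and the set of oriented edges if $q\mid M$. For $q\mid D$ with $q\neq p$, let $\CT_q=\ZZ/2\ZZ$, on which $\gamma$ acts by adding $\ord_q\nu(\gamma)$. In each case $\CT_q=(B'\otimes\QQ_q)^\times/\QQ_q^\times\OO_q^\times$, where $\OO$ is an Eichler order of level $M$. Let $\CT$ be the restricted product of the $\CT_q$ over $q\ne p$.

Each element of $\CT_q$ has a \emph{parity} in $\ZZ/2\ZZ$, that of an edge being the parity of its origin. An element $\gamma$ changes it by $\ord_q\nu(\gamma)$. For $q\mid DN$ with $q\ne p$, let $w_q$ act on the factor $\CT_q$ by reversing edges, or by adding $1$. Let $w_p$ act trivially on $\CT$.

\begin{definition} A finite subgroup of $\Gamma$ is \emph{admissible} if, for every prime $q\mid M$, it stabilizes an unoriented edge of the tree at $q$.\end{definition}

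\begin{lemma}\label{Admissible} Let $H\subset\Gamma$ be finite.
\begin{enumerate}
\item If $q\mid M$ divides an element of $\nu(H)$, then $H$ stabilizes an edge at $q$.
\item Suppose that only primes dividing $DNp$ occur in $\nu(H)$. Then $H$ is admissible if and only if some $\xi\in\CT$ satisfies $h\xi=w_{\nu(h)}\xi$ for all $h\in H$.
\item A noncyclic $2$-group $H$ is admissible if and only if each odd $q\mid M$ divides an element of $\nu(H)$.
\item A group $\langle\gamma\rangle$ of order $2$ or $4$ is admissible if and only if no odd $q\mid M$ is inert in $\QQ(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof} A group acting on a tree with a finite orbit stabilizes a vertex or an edge. If $q$ divides an element of $\nu(H)$, no vertex is fixed. So an edge is stable, and $h$ reverses it exactly when $q\mid\nu(h)$. Otherwise $H$ preserves parity, so it fixes a vertex and fixes every stable edge pointwise. For almost all $q$ it fixes the base vertex. This proves (1) and (2).

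Now let $H$ be a $2$-group which preserves parity at $q$. If $q=2$, it fixes one of the three edges at a fixed vertex. If $q$ is odd, the stabilizer of an oriented edge in $PGL_2(\QQ_q)$ is an extension of $\FF_q^\times$ by a pro-$q$ group, so its finite $2$-subgroups are cyclic. This gives (3). For (4), take $\gamma=i$ or $1+i$. The edges at a fixed vertex form $\PP^1(\FF_q)$, and $\gamma$ fixes one of them exactly when its characteristic polynomial has a root modulo $q$.\end{proof}

\subsection{Twisted conics}

Let $\CC_{/\QQ}$ be the conic $\tr(x)=\N(x)=0$ in $\PP(B')$, on which $\Gamma$ acts by conjugation. A continuous homomorphism $r$ from $G_F$ to the discrete group $\Gamma$ defines a twisted Galois action
$$\sigma*z=r(\sigma)\,\sigma z$$
on $\CC(\overline F)$, and likewise on $B'\otimes\overline F$. The resulting twist $\CC_r$ is the conic of the quaternion $F$-algebra $B'_r$ of $*$-invariants.

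\begin{definition} A \emph{lift} of $\psi$ is such an $r$ with admissible image and $\nu\circ r=\psi$. It is \emph{split} if $B'_r$ is split, or equivalently if $\CC_r(F)\neq\emptyset$.\end{definition}

\begin{definition}\label{DefS} Call $a\in\CS$ \emph{embeddable} if no prime dividing $D'$ splits in $\QQ(\sqrt{-a})$ and no odd prime dividing $M$ is inert in it. \emph{Condition} (S) is that one of the following holds, for some $\alpha,\beta\in F^\times$ and some $a,b\in\psi(G_F)$. We allow $a$ and $b$ to be $1$.
\begin{itemize}
\item[(S0)] $\psi=1$ and $\epsilon=1$.
\item[(S1)] $\psi=[a,\alpha]$, $a$ is embeddable, and $(-a,\alpha)_F=\epsilon$.
\item[(S2)] $\psi=[2,\alpha]$, $1$ is embeddable, and $(-1,\alpha)_F=1$.
\item[(S3)] $\psi=[a,\alpha][b,\beta]$, $B'\cong\qa{-a}{-b}$, $M\mid 2ab$, and $(-a\beta,-b\alpha)_F=1$.
\item[(S4)] $\psi=[2,\alpha][b,\beta]$, $B'\cong\qa{-1}{-b}$, $M\mid 2b$, and $(\alpha,-\beta)_F=1$.
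\end{itemize}
\end{definition}

\begin{theorem}\label{Lifts} There is a split lift of $\psi$ if and only if {\rm(S)} holds. In that case there is one whose image is a $2$-group.\end{theorem}

\begin{proof} We first consider homomorphisms into each of the five $2$-groups $H$ of Lemma \ref{Groups}. The trivial group gives (S0). By Lemma \ref{Admissible}, the requirements on $B'$ and $M$ in (S1)--(S4) say that $\Gamma$ contains an admissible group $\langle i\rangle$, $\langle1+i\rangle$, $\langle i,j\rangle$ or $\langle 1+i,j\rangle$ respectively. We must account for the Hilbert symbols.

If $r=i^{\kappa_\alpha}j^{\kappa_\beta}$, then $B'_r$ is generated by $\sqrt\beta\,i$ and $\sqrt\alpha\,j$. It is therefore split exactly when $(-a\beta,-b\alpha)_F=1$. This gives (S3). Taking $\beta=1$ gives (S1), since $(-a,-b)_F=\epsilon$.

In the other two cases $i^2=-1$ and $\langle i\rangle$ is central in $H$. Consider the map $(1+i)^{\kappa_\alpha}j^{\kappa_\beta}:G_F\to H/\langle i\rangle$, with $\beta=1$ if $H$ is cyclic. In $H$ we have $((1+i)^xj^y)^2=i^{x(x+y)}$. So the obstruction to lifting this map to $H$ is $\kappa_\alpha\cup\kappa_{\alpha\beta}$, which is $(\alpha,-\beta)_F$. Suppose it vanishes and let $r$ be a lifting. Then $\sqrt\beta\,i\in B'_r$, so $B'_r$ has symbol $(-\beta,c)_F$ for some $c\in F^\times$. The lifting $r\cdot i^{\kappa_c}$ has symbol $(-\beta,c^2)_F=1$. This gives (S2) and (S4).

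Now let $r$ be a split lift with image $C_3\rtimes H_2$, and let $r'$ be its projection to $H_2$. Then $r'$ is a lift, and it agrees with $r$ on a subgroup of index three. Hence $B'_{r'}$ splits over a cubic extension of $F$, and so over $F$.

Finally, suppose that a lift has image $A_4$ or $S_4$. Lemma \ref{Admissible}(3), applied to the four-group in $A_4$, gives $M\mid2$. Also $\psi=[a,\alpha]$ with $a\in\{1,2\}$, and $B'\cong\qa{-a}{-1}$. So (S3) holds with $b=1$ and $\beta=-a$.\end{proof}

\begin{remark}\label{Basis} Suppose that $\psi$ has image of order four. By the proof, (S3) says that some split lift has a four-group as image, and (S4) that some split lift has dihedral image of order eight. Each can therefore be tested on any one expression for $\psi$ of the required shape.\end{remark}

\section{Shimura Curves}\label{SecShim}

If $p\nmid D$, then $X^D_0(M)$ has good reduction at $p$. If $p\mid N$, the special fiber of the Deligne--Rapoport model of $X$ consists of two copies of $X^D_0(M)_{\FF_p}$. They are exchanged by $w_p$ and preserved by the $w_m$ with $p\nmid m$. They cross at the supersingular points, which are defined over $\FF_{p^2}$. The local equation at such a point is $UV=p^\ell$, where the \emph{length} $\ell$ is the order of its automorphism group modulo $\pm1$ \cite[Theorem 2.8]{St14}.

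We call a point of $X(\overline F)$ \emph{cuspidal}, \emph{ordinary} or \emph{supersingular} according to its reduction. If $p\mid D$, all points are supersingular.

\subsection{Cuspidal and ordinary points}

\begin{lemma}\label{Cusps} There is a cuspidal point in $X^\chi(F)$ if and only if $D=1$ and $\chi=1$.\end{lemma}

\begin{proof} Cusps exist only when $D=1$. As $N$ is squarefree, they are rational, have distinct reductions, and are permuted freely by $W$.\end{proof}

\begin{definition}\label{DefO} Put $n=\chi(\phi)$. \emph{Condition} (O) is that $p\nmid D$, $p\nmid\chi$, and some imaginary quadratic order $R_\Delta$ with $e_{D,M}(\Delta)\ne0$ contains
\begin{itemize}
\item an element of norm $np^f$ whose trace is divisible by $n$ and prime to $p$, and
\item for each $m\in\chi(I_F)$, an element of norm $m$ whose trace is divisible by $m$.
\end{itemize}
The first requirement forces $|\Delta|<4np^f$, so only finitely many orders need be tested.
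\end{definition}

\begin{lemma}\label{Ordinary} There is an ordinary point in $X^\chi(F)$ if and only if {\rm(O)} holds.\end{lemma}

\begin{proof} If $p\mid N$, an ordinary point reduces to just one of the two components, and Galois preserves each component. So we may assume that $p\nmid D$ and $p\nmid\chi$. An ordinary point of $X^\chi(F)$ gives an ordinary $x\in X^D_0(M)(\overline\FF_p)$ with
\begin{equation}\label{Reduced}\sigma x=w_{\chi(\sigma)}x\qquad(\sigma\in G_F).\end{equation}
Conversely, given such an $x$, take its Serre--Tate canonical lift. If $p\mid N$, use the multiplicative subgroup as the level structure at $p$. This construction commutes with Galois and with the $w_m$ for $p\nmid m$, so it gives a point of $X^\chi(F)$.

By the description of isogeny classes \cite{Mi}, the ordinary points of $X^D_0(M)(\overline\FF_p)$ form the set
$$\coprod_K K^\times\backslash(\ZZ\times\CT).$$
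Here $K$ runs over the imaginary quadratic fields in which $p=\p\overline\p$ splits and which embed in the quaternion algebra of discriminant $D$. That algebra is identified with $B'$ at all primes $q\neq p$. An element $\gamma\in K^\times$ translates $\ZZ$ by $\ord_\p(\gamma/\overline\gamma)$, the $p$-power Frobenius translates it by $1$, and the $w_m$ act on $\CT$. So a point with component $\xi\in\CT$ satisfies \eqref{Reduced} exactly when there are elements $\pi$ and $\gamma_m$ of $K^\times$, for $m\in\chi(I_F)$, which translate by $f$ and $0$ and satisfy $\pi\xi=w_n\xi$ and $\gamma_m\xi=w_m\xi$.

Let $R\subset K$ be the order which is maximal at $p$, and is cut out at each $q\ne p$ by the local Eichler order of $\xi_q$. The orders so obtained are those which are maximal at $p$ and have $e_{D,M}\ne0$. The relation $\gamma\xi=w_n\xi$ says that a rational multiple of $\gamma$ generates the two-sided ideal of norm $n$ in each local order. The generators of that ideal are the elements of the order with norm in $n\ZZ_q^\times$ and trace in $n\ZZ_q$.

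Scale $\pi$ and the $\gamma_m$ in this way, and then by powers of $p$ so that they are units at $\overline\p$. We obtain the elements required in (O). Conversely, the characteristic polynomial of the first element in (O) has distinct roots in $\FF_p$. So $p$ splits, $R_\Delta$ is maximal at $p$, and the element lies in just one prime above $p$. The argument can then be reversed.\end{proof}

Infinitely many fields $K$ occur above, and only finitely many contain an integer of a given norm $m>1$ in $\CS$. Hence each $w_m$ with $1<m\mid DM$ acts nontrivially on $X^D_0(M)_{\FF_p}$.

\subsection{Supersingular points}

Put $\Gamma_p=(B'\otimes\QQ_p)^\times/\QQ_p^\times$. We use the known uniformization theorems in the following form.

\begin{theorem}\label{Unif} There is a set $\CM$ with commuting actions of $\Gamma_p$, of $G_{\QQ_p}$ (with open stabilizers), and of $w_p$ if $p\mid DN$, with the following properties.
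\begin{enumerate}
\item The supersingular points of $X(\overline\QQ_p)$ form the set $\Gamma\backslash(\CM\times\CT)$. Galois and $w_p$ act through $\CM$, and the other $w_q$ act through $\CT$.
\item There is a parity map $\CM\to\ZZ/2\ZZ$. The elements $\gamma$, $\sigma$ and $w_p$ change it by $\ord_p\N(\gamma)$, $\deg\sigma$ and $1$.
\item There is a $w_p$-invariant map $\Phi:\CM\to\CC(\overline\QQ_p)$ which commutes with $\Gamma_p$ and $G_{\QQ_p}$.
\item If $p\mid D$, then $\Phi$ and the parity identify $\CM$ with $(\CC(\overline\QQ_p)\setminus\CC(\QQ_p))\times\ZZ/2\ZZ$.
\item If $p\nmid D$, then for every $z\in\CC(\overline\QQ_p)$ there is a $(p+1)$-regular tree $T_z$. The fiber $\Phi^{-1}(z)$ is its set of vertices if $p\nmid N$, and its set of oriented edges if $p\mid N$. The parity is that of the tree, $\Gamma_p$ and $G_{\QQ_p}$ act by isomorphisms of trees, and $w_p$ reverses edges.
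\end{enumerate}
\end{theorem}

\begin{proof} For $p\mid D$ this is the \v Cerednik--Drinfeld theorem \cite[III.5]{BC}, read on $\overline\QQ_p$-points.

Let $p\nmid D$, so that $\HH=B'\otimes\QQ_p$ is a division algebra. Let $\mathbb X_{/\FF_p}$ be the formal group of dimension one and height two whose Frobenius $\Pi$ satisfies $\Pi^2=p$. The vertices are the $\overline\QQ_p$-points of Lubin--Tate space modulo $p^\ZZ$. They are pairs $(\CG,\rho)$, where $\CG$ is a formal group and $\rho$ is a quasi-isogeny from $\mathbb X$ to its reduction, taken up to powers of $p$. The parity is the height of $\rho$. Two vertices are adjacent if $\rho'\rho^{-1}$ lifts, after scaling, to an isogeny of degree $p$. The group $\HH^\times$ acts on $\rho$, and $\sigma$ sends $(\CG,\rho)$ to $(\sigma\CG,\sigma(\rho)\circ\Pi^{\deg\sigma})$. This gives (2).

Assertion (1) is the uniformization of the supersingular locus, with its Weil descent datum \cite[Theorem 6.30]{RZ}. Modulo $p^\ZZ$ that datum is the Galois action just described, since $\Pi^2=p$. The space is then two open discs over $\QQ_{p^2}$, and algebraic points correspond to algebraic points. A level structure at $p$ is a subgroup of order $p$ in $\CG$, that is, an oriented edge.

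The period map $\Phi$ sends $(\CG,\rho)$ to its Hodge line in the Dieudonn\'e module of $\mathbb X$. It is surjective and $\HH^\times$-equivariant, and two points have the same image exactly when $\rho'\rho^{-1}$ lifts to a quasi-isogeny \cite[\S23]{GH}, \cite[Ch.~5]{RZ}. A fiber is therefore the tree of lattice classes in a rational Tate module, which gives (5). We identify a line with the point of $\CC$ given by the nilpotent endomorphisms that kill it. By functoriality of the Hodge filtration, Galois acts on the target semilinearly and commutes with $\HH^\times$. Two such actions differ by elements of $PGL_2$ which centralize $\HH^\times$, so they agree. The action is thus the natural one on $\CC$, which gives (3).\end{proof}

For a lift $r$, put $\sigma*x=r(\sigma)\sigma x$ on $\CM$ as well. We let $w_q$ act trivially on $\CM$ for $q\neq p$. By the definition of $\psi$, the map $x\mapsto\sigma*x$ changes parity by $\ord_p\chi(\sigma)$.

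\begin{lemma}\label{Key} There is a supersingular point in $X^\chi(F)$ if and only if there are a lift $r$ of $\psi$ and an $x\in\CM$ with
\begin{equation}\label{Fixed}\sigma*x=w_{\chi(\sigma)}x\qquad(\sigma\in G_F).\end{equation}
In that case $\Phi(x)\in\CC_r(F)$, so {\rm(S)} holds. Moreover $r$ and $x$ can be chosen so that $\Phi(x)$ has trivial stabilizer in $\Gamma$.\end{lemma}

\begin{proof} Given $r$ and $x$, choose $\xi$ for the image of $r$ by Lemma \ref{Admissible}(2). Then $(x,\xi)$ defines a point of $X^\chi(F)$.

Conversely, the supersingular points form an open subset of the one-dimensional $F$-manifold $X^\chi(F)$. If there is one, there are uncountably many. The sets $\Gamma$ and $\CT$ and the fibers of $\Phi$ are countable, and each $\gamma\ne1$ has two fixed points on $\CC$. So some point of $X^\chi(F)$ is represented by $(x,\xi)$, where $\Phi(x)$ has trivial stabilizer. For each $\sigma\in G_F$ there is then a unique $r(\sigma)\in\Gamma$ with
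$$r(\sigma)\,\sigma(x,\xi)=w_{\chi(\sigma)}(x,\xi).$$
The three actions commute, so $r$ is a homomorphism. It is trivial on an open subgroup. Comparing parities at every prime gives $\nu(r(\sigma))=\chi(\sigma)p^{\deg\sigma}=\psi(\sigma)$. The image is admissible by Lemma \ref{Admissible}(2). Finally, (S) follows from Theorem \ref{Lifts}.\end{proof}

\section{Local points over a $p$-adic field}\label{SecMain}

In this section $p$, $F$ and $\chi:G_F\to W$ are arbitrary. Conditions (S) and (O) are those of Definitions \ref{DefS} and \ref{DefO}.

\begin{theorem}\label{Main} The set $X^\chi(F)$ is nonempty if and only if $D=1$ and $\chi=1$, or {\rm(O)} holds, or {\rm(S$^*$)} holds. Here {\rm(S$^*$)} means {\rm(S)}, except in the following three situations.
\begin{enumerate}[(a)]
\item Suppose that $p\mid D$, $F=\QQ_p$ and $\psi=1$; or that $p\mid N$, $p\nmid\chi$, $e=1$ and $\chi$ is unramified. Then {\rm(S$^*$)} means that, for $(\Delta,l)=(-4,2)$ or $(-3,3)$,
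$$e_{D',M}(\Delta)\ne0\quad\text{and}\quad\psi(\phi)\in\{1,\ l,\ DN,\ DN/l\}.$$
\item Suppose that $p=2$ divides $N$, $2\nmid\chi$, $f$ is even, and $\chi=[a,\alpha][b,\beta]$ has image of order four. Then {\rm(S$^*$)} means that $B'\cong\qa{-a}{-b}$, $M\mid ab$, and there are $\lambda,x,y,T\in F$ with
$$\lambda=-b\alpha x^2,\qquad 1-\lambda=-a\beta y^2,\qquad T^3+(\lambda^2-\lambda+1)T+2=0.$$
\item Suppose that $p=2$ divides $N$, $2\nmid\chi$, $e\le2$, and we are not in {\rm(b)}. Suppose also that $\chi$ agrees on $I_F$ with a ramified character $[m,d]$, where $m\equiv3\bmod 8$ and $m>3$. Then {\rm(S$^*$)} means that {\rm(S)} holds and $v_F(d)\equiv e\bmod2$.
\end{enumerate}
\end{theorem}

By Lemmas \ref{Cusps} and \ref{Ordinary}, it remains to show that (S$^*$) is equivalent to the existence of a supersingular point.

\subsection{The proof when $p\mid D$}

By Theorem \ref{Unif}(4), equation \eqref{Fixed} has a solution exactly when $\CC_r(F)\not\subset\CC(\QQ_p)$. Let $r$ be a split lift. A point of $\CC_r(F)\cap\CC(\QQ_p)$ is fixed by the image of $r$. So if $r\ne1$ there are at most two such points, and a solution exists. If $r=1$, a solution exists exactly when $F\ne\QQ_p$. Theorem \ref{Lifts} now finishes the proof, unless $F=\QQ_p$ and $\psi=1$.

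In that case we need a nontrivial split lift. Its image contains an element of order $2$ or $3$ with $\nu=1$, which is represented by a root of unity $\gamma$ of order $4$ or $3$. By Lemma \ref{Admissible}(2), $\gamma$ lies in an Eichler order of level $M$. Hence $e_{D',M}(-4)$ or $e_{D',M}(-3)$ is nonzero. Conversely, such a $\gamma$ defines an unramified lift with $r(\phi)=\gamma$. If $\gamma$ has order $4$, this lift is split because $(-1,u)_p=1=\epsilon$. If $\gamma$ has order $3$, it is split because $B'_r$ splits over a cubic extension. \qed

\subsection{The proof when $p\nmid DN$, or when $p\mid N$ and $p\mid\chi$}\label{SecTree}

Condition (S) is necessary by Lemma \ref{Key}. If it holds, choose a split lift $r$ and a point $z\in\CC_r(F)$. Then $G_F$ acts on $T_z$ through $*$ with finite orbits, so it stabilizes a vertex or an edge. If $p\nmid DN$, it preserves parity and hence fixes a vertex. If $p\mid\chi$, it fixes no vertex. So it stabilizes an edge, which $\sigma$ reverses exactly when $p\mid\chi(\sigma)$. In both cases \eqref{Fixed} has a solution. \qed

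\subsection{The proof when $p\mid N$, $p\nmid\chi$, and $\chi$ is tame}

Here $p$ is odd or $\chi$ is unramified. The data $B'$, $M$ and $\psi$ are the same for $X^D_0(M)$ as for $X$. So if (S) holds, \S\ref{SecTree} gives a supersingular $F$-point on $X^D_0(M)^\chi$. Its reduction is a node of the special fiber of $X$ which satisfies \eqref{Reduced}.

\begin{lemma}\label{Node} A node of length $\ell$ satisfying \eqref{Reduced} is the reduction of a point of $X^\chi(F)$ if and only if $e\ell>1$ or $\chi$ is ramified.\end{lemma}

\begin{proof} If $\chi$ is unramified, we may twist the model over $\OO_F$. The node and both its branches are rational on the twist, so its completed local ring is $\OO_F[[U,V]]/(UV-p^\ell)$. This has an $\OO_F$-point exactly when $e\ell>1$.

Now let $\chi$ be ramified, so that $p$ is odd. Let $L$ be the compositum of $\QQ_{p^2}$ and the field cut out by $\chi$. The $2$-group $G=\Gal(L/F)$ acts semilinearly, through the twisted action, on the completed local ring $R=\OO_L[[U,V]]/(UV-p^\ell)$. It preserves each branch, so $\sigma\mapsto\sigma(U)/U$ is a cocycle in $R^\times=k_L^\times\times(1+\mathfrak m_R)$. The second factor is uniquely $2$-divisible. After multiplying $U$ and $V$ by inverse units, we may therefore assume that $\sigma(U)=\zeta_\sigma U$ with $\zeta_\sigma$ a Teichm\"uller root of unity. By Hilbert's Theorem 90, $\zeta_\sigma=\sigma(c)/c$ for some $c\in L^\times$.

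Choose $\tau\in I_F$ with $\chi(\tau)\ne1$. It acts on the branch $k_L[[U]]$ as $w_{\chi(\tau)}$, which is nontrivial, so $\zeta_\tau\ne1$. Hence $v(c)\notin v(F^\times)$, and after scaling by $F^\times$ we have $0<v(c)<1$. Then $(U,V)\mapsto(c,p^\ell/c)$ is a $G$-equivariant map $R\to\OO_L$. This is the required point.\end{proof}

This proves the theorem unless $e=1$ and $\chi$ is unramified. In that case we need a node of length greater than one which satisfies \eqref{Reduced}. The $p$-power Frobenius acts on the nodes as $w_p$, so \eqref{Reduced} says that the node is fixed by $w_{\psi(\phi)}$. Every length greater than one is divisible by $2$ or $3$. For $(\Delta,l)$ as in (a), a node of length divisible by $l$ exists exactly when $e_{D',M}(\Delta)\ne0$. Such a node is fixed by $w_a$ exactly when $a\in\{1,l,DN,DN/l\}$ \cite[Lemma 2.23, Corollaries 2.25 and 2.26]{St14}. This gives (a). \qed

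\subsection{The proof when $p=2$ divides $N$, $2\nmid\chi$, and $\chi$ is ramified}

Call $z\in\CC_r(F)$ \emph{good} if $G_F$ fixes an edge of $T_z$. By Lemma \ref{Key}, we must decide whether some lift has a good point. Goodness depends only on $r$ as a map to $\Gamma_2=\HH^\times/\QQ_2^\times$, so we may conjugate $r$ in $\Gamma_2$ when testing it.

Let $\zeta\in\overline\QQ_2$ be a primitive cube root of unity. We use the explicit form of the period map in height two \cite[\S\S12, 23, 25]{GH}.
\begin{itemize}
\item The maximal order $\OO_\HH$ consists of the matrices $\left(\begin{smallmatrix}A&2\overline B\\ B&\overline A\end{smallmatrix}\right)$ with $A,B\in\ZZ_2[\zeta]$, and $\Pi$ has $A=0$, $B=1$. These act on the period coordinate $z$ by M\"obius transformations.
\item The even vertices are the fibers $\CG_t$, with $v(t)>0$, of the universal deformation over $\ZZ_2[[t]]$. Its doubling series $[2](T)=2T+c_2T^2+c_3T^3+c_4T^4+\cdots$ has $c_2\equiv t\bmod 2$, and $c_3\equiv0$, $c_4\equiv1\bmod(2,t)$.
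\item The map $\Phi$ is a bijection from $\{v(t)\ge\frac12\}$ to $\{v(z)\ge\frac12\}$, and on this disc $\Phi(t)/t$ is congruent to $1$ modulo the maximal ideal.
\end{itemize}
The point of $\CC$ with coordinate $z$ is $n_z=\left(\begin{smallmatrix}z&-z^2\\1&-z\end{smallmatrix}\right)$. Galois acts on $\CC$ by $z\mapsto\Pi^{\deg\sigma}\sigma(z)$, where $\Pi z=2/z$. Put $z^*=z$ if $v(z)\geq\frac12$, and $z^*=2/z$ otherwise. If $3\mid e$, fix $\varpi\in F$ with $v(\varpi)=\frac13$.

\begin{lemma}\label{Cubic} Let $r$ be a lift whose image is a $2$-group, and let $L$ be obtained by adjoining $\zeta$ to the field cut out by $r$. A point $z\in\CC_r(F)$ with $v(z^*)<\frac23$ is good. A point with $v(z^*)\ge\frac23$ is good if and only if $3\mid e$ and the reduction of
\begin{equation}\label{RedCubic}T^3+(z^*/\varpi^2)\,T+2/\varpi^3\end{equation}
has a root in $k_L$.\end{lemma}

\begin{proof} Conjugating by $\Pi$ if necessary, we may assume that $z=z^*$. Then $T_z$ has a unique even vertex $x_0=\CG_t$ with $v(t)\ge\frac12$. The twisted action preserves parity. It also preserves $\min(v(t),1)$, which is the valuation of the Hasse invariant of $\CG_t$. So it fixes $x_0$, and in particular $t\in L$.

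Thus $z$ is good exactly when $G_F$ fixes one of the three edges at $x_0$. As $[L:F]$ is a power of two, this holds for $G_F$ if and only if it holds for $G_L$. The latter means that $[2](T)/T$ has a root in the maximal ideal of $\OO_L$.

If $v(t)<\frac23$, the Newton polygon has a segment of length one, and there is such a root. Otherwise all three roots have valuation $\frac13$, so we need $3\mid e$. In that case $[2](\varpi T)/\varpi^4T$ has the same reduction as \eqref{RedCubic}. This reduction is separable because its constant term is nonzero, so Hensel's Lemma applies.\end{proof}

Let $H$ be the image of a lift, and let $H_0\supset r(I_F)$ be the subgroup on which $\nu$ is odd. We have $r(\sigma)\in H_0$ exactly when $\deg\sigma=0$. So $\nu(H_0)=\chi(G_{F(\zeta)})$, which is nontrivial and independent of $r$. The group $H_0$ has no element of order four. It has a normal Sylow $2$-subgroup, as $\OO_\HH^\times$ does. Lemma \ref{Groups} leaves three possibilities, where the congruences hold because $\HH$ is a division algebra:
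\begin{itemize}
\item $H_0=\langle i\rangle$ with $i^2=-m$, $m>1$ and $m\not\equiv7\bmod8$;
\item $H_0$ is cyclic of order six, and $\nu(H_0)=\{1,3\}$;
\item $H_0=\langle i,j\rangle$ with $a\equiv b\equiv1\bmod4$.
\end{itemize}

\begin{lemma}\label{Cyclic} Let $r$ be a split lift with $H_0=\langle i\rangle$ and $i^2=-m$, and write $\chi=[m,d]$ on $I_F$. Then $r$ has no good point if and only if $m\equiv3\bmod8$, $e\le2$ and $v_F(d)\not\equiv e\bmod2$.\end{lemma}

\begin{proof} Since $\nu(i)\ne1$, the group $H$ is $H_0$ or a four-group, and the elements of $H\setminus H_0$ anticommute with $i$. Some element of $\Gamma_2$ whose norm has odd valuation centralizes $H$. If $H\neq H_0$, take it in $H$. Otherwise take $1+i$ when $m\equiv1\bmod4$, and an element anticommuting with $i$ when $m\equiv3\bmod 8$. This element preserves $\CC_r(F)$ and exchanges the discs $v(z)\ge\frac23$ and $v(z)\le\frac13$. So if there is no good point, there are $z_1,z_2\in\CC_r(F)$ with $v(z_1)\ge\frac23$ and $v(z_2)\le\frac13$.

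Conjugate $H$ into the Sylow pro-$2$ subgroup of $\Gamma_2$ generated by $\Pi$ and $1+\Pi\OO_\HH$. An element $g\in1+\Pi\OO_\HH$ has $A\equiv1\bmod 2$. For $v(z)>\frac12$, the difference
\begin{equation}\label{Move}gz-z=\frac{2\overline B+(A-\overline A)z-Bz^2}{Bz+\overline A}\end{equation}
therefore has valuation at least $1$, with equality if $B$ is a unit. It follows that $v(\sigma(z)-z)\ge1$ for every $\sigma\in G_F$ and every $z\in\CC_r(F)$ with $v(z)>\frac12$.

\emph{The case $e\ge3$.} Suppose that there is no good point. The coordinate $y=(z-z_1)/(1-z/z_2)$ has its zero and pole in $\CC_r(F)$. So it maps $\CC_r(F)$ onto $c\,\PP^1(F)$ for some $c\in\overline F^\times$. We have $z=(y+z_1)/(1+y/z_2)$, whence $v(z)=v(y)$ if $\frac13<v(y)<\frac23$. By Lemma \ref{Cubic}, $v(cF^\times)$ misses this interval. Hence $e=3$, and we may take $v(c)=\frac23$.

For $y\in c\,\OO_F$ we have $v(z-y-z_1)>\frac23$. So the residue of $z/\varpi^2$ takes $\#k_F$ distinct values. These lie in $k_F$, because $v(\sigma(z)-z)\ge1$, and so they exhaust $k_F$. For one of them $T=1$ is a root of the reduction of \eqref{RedCubic}. This is a contradiction.

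From now on $e\le2$. As $v(L^\times)=\frac1{2e}\ZZ$, Lemma \ref{Cubic} shows that $z$ is good exactly when $v(z)=\frac12$.

\emph{The case $e\le 2$ and $m\equiv1\bmod4$.} Suppose that there is no good point. Since $\N(i-1)\equiv2\bmod4$, the matrix of $i$ has $A\equiv1\bmod2$ and $B$ a unit. Choose $\tau\in I_F$ with $r(\tau)=i$. Then $v(\tau(z_1)-z_1)=1$ by \eqref{Move}. As $\tau$ acts on $L$ through wild inertia, this valuation exceeds $v(z_1)$. Thus $e=2$ and $v(z_1)=\frac34$.

The element $\sqrt5\,i$ lies in $B'_r$. Choose a uniformizer $\pi$ of $F$ such that $g=\pi-1+\sqrt5\,i$ is invertible. Then $gz_1\in\CC_r(F)$. Since $\sqrt5\equiv1\bmod2$, the entries of $g$ have valuations $\left(\begin{smallmatrix}1/2&1\\0&1/2\end{smallmatrix}\right)$. So $v(gz_1)=\frac12$, a contradiction.

\emph{The case $e\le 2$ and $m\equiv3\bmod8$.} Now $\QQ_2(i)$ is unramified, and we conjugate $r$ afresh so that $i$ is diagonal. Then $iz=-z$, and $H\setminus H_0$ consists of antidiagonal matrices. So $0$ and $\infty$ lie in $\CC_r(F)$, and $\CC_r(F)=c\,\PP^1(F)$ with $c/\sqrt d$ fixed by $I_F$. The finite valuations which occur form the set $\frac{v_F(d)}{2e}+\frac1e\ZZ$. It contains $\frac12$ exactly when $v_F(d)\equiv e\bmod2$.\end{proof}

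\begin{lemma}\label{Three} If {\rm(S)} holds and $\nu(H_0)=\{1,3\}$, then $X^\chi(F)$ contains a supersingular point.\end{lemma}

\begin{proof} Choose a lift whose image $H$ is a $2$-group. Then $H_0=\langle i\rangle$ with $i^2=-3$. Put $\omega=(i-1)/2$ and $H'=\langle\omega,H\rangle$. This group is finite, and $\nu(H')=\nu(H)$. Suppose that $q\mid M$ divides no element of $\nu(H)$. By Lemma \ref{Admissible}, $H=\langle i\rangle$ and $q$ splits in $\QQ(\omega)$, so $H'$ fixes an apartment at $q$. With Lemma \ref{Admissible}(1), this shows that $H'$ is admissible. Choose $\xi\in\CT$ for $H'$ as in Lemma \ref{Admissible}(2).

Make $i$ diagonal. As in the last case of Lemma \ref{Cyclic}, and for any $e$, the point $z=0$ lies in $\CC_r(F)$. The vertex $x_0$ of $T_0$ is fixed by $G_F$ and, for the same reason, by $\omega$. So $\omega$ acts on $\CG_0$. As $\omega^2+\omega+1=0$, it permutes the three edges at $x_0$ transitively. Let $x$ be one of them, oriented away from $x_0$. For each $\sigma$ there is a power $\omega^s$ with $\omega^sr(\sigma)\sigma(x,\xi)=w_{\chi(\sigma)}(x,\xi)$. Hence $(x,\xi)$ defines a point of $X^\chi(F)$.\end{proof}

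\begin{lemma}\label{Klein} Let $r$ be a split lift with $H_0=\langle i,j\rangle$.
\begin{enumerate}
\item If $\#\nu(H_0)=2$, then some lift has a good point.
\item If $\#\nu(H_0)=4$, then we are in case {\rm(b)} of Theorem \ref{Main}. Some lift has a good point if and only if the equations in {\rm(b)} are solvable.
\end{enumerate}
\end{lemma}

\begin{proof} Represent $z\in\CC(\overline F)$ by $n=Y_1i+Y_2j+Y_3ij$ with $\min_h v(Y_h)=0$. Thus $aY_1^2+bY_2^2+abY_3^2=0$. Put $\delta=Y_1^2Y_2^2+Y_2^2Y_3^2+Y_3^2Y_1^2$. We first relate $\delta$ to $z^*$. After conjugating by $\Pi$, we may assume that $z=z^*$.

The elements $i$, $j$, $ij$ and $\theta=(i+j+ij-1)/2$ span a $\ZZ_2$-order of reduced discriminant $2$, which must be $\OO_\HH$. The ring $\OO_\HH\otimes\overline\ZZ_2$ consists of the integral matrices whose upper right entry is divisible by $2$. Both $n$ and $n_z$ are primitive in it, so $n=\eta n_z$ for a unit $\eta$. Since $\tr\theta=-1$, we get
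$$-(aY_1+bY_2+abY_3)=\tr(n\theta)\equiv\eta z\bmod2.$$
As $a\equiv b\equiv 1\bmod 4$, the square of the left side is $2(Y_1Y_2+Y_2Y_3+Y_3Y_1)$ modulo $4$. Comparing fourth powers modulo $8$ gives
\begin{equation}\label{Delta}\delta\equiv(\eta z^*)^4/4\bmod 2.\end{equation}
In particular $v(z^*)<\frac23$ if and only if $v(\delta)<\frac23$.

If $v(\delta)>0$, the first two elementary symmetric functions of the $Y_h$ reduce to zero. So $(Y_1:Y_2:Y_3)$ reduces to $(\zeta^{\mp1}:\zeta^{\pm1}:1)$. If we then scale so that $Y_3=1$, the lower left entry $\eta$ of $n$ has residue in $\FF_4^\times$.

(1) We may take $i^2=-1$ and $b>1$. Then $H$ is $H_0$ or $\langle1+i,j\rangle$, and $i$ is central in it. The function $s=Y_2/Y_3$ is the quotient map from $\CC$ to $\CC/\langle i\rangle=\PP^1$, and it is branched where $s^2=-1$. The twisted action of $\sigma$ sends $s$ to $\pm\sigma(s)$ if $\deg\sigma=0$, and to $\pm1/\sigma(s)$ otherwise. It therefore commutes with multiplication by $\zeta$.

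Choose a point of $\CC_r(F)$ with $s$-coordinate $s_0$ such that $s_0^6\ne-1$. One of $s_0,\zeta s_0,\zeta^2s_0$ does not reduce to $\zeta^{\pm1}$. Let $z$ lie above this value, so that $v(\delta)=0$. Then $iz\ne z$, and $\sigma*z=i^{\kappa(\sigma)}z$ for a character $\kappa:G_F\to\ZZ/2\ZZ$. So $z$ is rational for the lift $r\cdot i^\kappa$, and it is good by Lemma \ref{Cubic}.

(2) Since $\#\nu(H)\le4$, we have $H=H_0$. So $f$ is even, $\psi=\chi=[a,\alpha][b,\beta]$, and every lift has the form $i^{\kappa_\alpha}j^{\kappa_\beta}$. The points with $Y_3=0$ are fixed by $ij$, and Lemma \ref{Key} allows us to ignore them. Any other point lies in $\CC_r(F)$ exactly when $Y_1/Y_3\in\sqrt\alpha F$ and $Y_2/Y_3\in\sqrt\beta F$. Put $\lambda=-Y_1^2/bY_3^2$, so that $1-\lambda=-Y_2^2/aY_3^2$. The values of $\lambda$ which occur are those allowed by the first two equations in (b). With $\delta'=\lambda^2-\lambda+1$, we must show that $z$ is good exactly when $Q(T)=T^3+\delta'T+2$ has a root in $F$.

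If $v(\delta')<\frac23$, then $Q$ has a root in $F$ by its Newton polygon. If $v(\lambda)<0$, then $v(\delta')<0$ and $v(\delta)=0$, so both conditions hold. Otherwise we may take $Y_3=1$, and $\delta\equiv\delta'\bmod2$. Again both conditions hold if $v(\delta')<\frac23$.

Suppose that $v(\delta')\geq\frac23$. Both conditions then require $3\mid e$, so assume this. The cubic $Q$ has a root in $F$ if and only if it has one in $L$. By Hensel's Lemma, this means that the reduction of $Q(\varpi T)/\varpi^3$ has a root in $k_L$. Write $T^3+hT+c$ for the reduction of \eqref{RedCubic}. By \eqref{Delta}, the reduction of $Q(\varpi T)/\varpi^3$ is $T^3+\eta h^4c^{-2}T+c$, with $\eta\in\FF_4^\times$. The substitution $T\mapsto T/\eta c$ turns this into a multiple of $T^3+h^4T+c^4$, whose roots are the fourth powers of those of $T^3+hT+c$. Lemma \ref{Cubic} finishes the proof.\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main}] The existence of a supersingular point implies (S). So does (S$^*$), since the first two equations in (b) give (S3). We may therefore assume (S). If $\#\nu(H_0)=4$, apply Lemma \ref{Klein}(2). Otherwise $\nu(H_0)=\chi(I_F)=\{1,m\}$. If $m\equiv1\bmod4$, there is a point by Lemma \ref{Cyclic} or Lemma \ref{Klein}(1). If $m=3$, there is a point by Lemma \ref{Three}. If $m\equiv3\bmod 8$ and $m>3$, then every lift has $H_0$ of order two. Lemma \ref{Cyclic} then gives a point when $e\ge3$, and gives (c) when $e\le 2$.\end{proof}

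\section{Quadratic twists at ramified primes}\label{SecQuad}

We now take $F=\QQ_p$ and $\chi=[m,d]$, where $1<m\mid DN$ and $d$ is a squarefree integer.

\begin{theorem}\label{Quadratic} Let $p$ be any prime which ramifies in $\QQ(\sqrt d)$. If $m=p$, then $C^D(N,d,m)(\QQ_p)$ is nonempty exactly when one of the following holds.
\begin{enumerate}
\item $p$ is embeddable, and $(-p,d)_p$ equals $-1$ if $p\mid D$ and $1$ if $p\mid N$.
\item $B'\cong\qa{-1}{-p}$ and $M\mid2$.
\item $p=2$, $1$ is embeddable, and $d\equiv2\bmod8$.
\end{enumerate}
If $m\ne p$, it is nonempty exactly when one of the following holds.
\begin{enumerate}[resume]
\item $p\nmid Dm$, and $p$ is a norm from an order $R_\Delta$ with $p\nmid\Delta$ and $e_{D,M}(\Delta)\ne0$. Here $\Delta=-4m$, or $\Delta=-m$ if $m\equiv3\bmod4$, or $\Delta=-4$ if $m=2$.
\item $B'\cong\qa{-m}{-p}$, $M\mid2m$ and $(-mu,-pd)_p=1$. If $p=2$ divides $N$ and $3<m\equiv3\bmod8$, we also require $d$ to be even.
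\item $p=2$, $d$ is odd, $B'\cong\qa{-1}{-m}$ and $M\mid m$.
\item $m=2$, $p\equiv3\bmod4$, $D=1$ and $N\mid 2p$.
\end{enumerate}
\end{theorem}

\begin{proof} Cases (a) and (b) of Theorem \ref{Main} do not arise. Let $m=p$. Then (O) fails, and $\psi=[p,du]$ is nontrivial. As $(-p,u)_p=-1$, condition (S1) is (1). Condition (S2) is (3). Each of (S3) and (S4) implies (2). Conversely, (2) gives (S3) with $a=p$, $b=1$ and $\beta=-p$.

Let $m\ne p$. Choosing $\phi$ with $\chi(\phi)=1$, we see that (O) is (4). The image of $\psi=[m,d][p,u]$ has order four, so (S) reduces to (S3) and (S4), and Remark \ref{Basis} applies. Condition (S3), together with case (c) of Theorem \ref{Main}, is (5). Condition (S4) requires $2$ to be a value of $\psi$, which leaves three cases.
\begin{itemize}
\item If $p=2$, take $(\alpha,b,\beta)=(5,m,d)$. We have $(5,-d)_2=1$ exactly for odd $d$, which gives (6). This cannot hold in case (c), where $\qa{-1}{-m}$ splits at $2$.
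\item If $m=2$, take $(\alpha,b,\beta)=(d,p,u)$. We have $(d,-u)_p=1$ exactly when $p\equiv3\bmod4$. Then $\qa{-1}{-p}$ has discriminant $p$, which gives (7).
\item If $m=2p$, take $(\alpha,b,\beta)=(d,p,du)$. Then $(d,-du)_p=(d,u)_p=-1$, so (S4) fails.\qedhere
\end{itemize}
\end{proof}

\begin{remark} The case $p\nmid2DN$ is the subject of \cite[Theorem 4.1]{St14}. Our list includes some cases omitted from the statement in the arXiv version of that paper. One is $\Delta=-4$ when $m=2$. Another is $p\equiv1\bmod8$ with $D$ even: for instance, (5) holds for $D=m=10$, $N=1$ and $p=17$.\end{remark}

\begin{corollary}\label{Fricke} Let $DN>1$ and let $p\mid2DN$ ramify in $\QQ(\sqrt d)$. Let $q$ range over the odd primes other than $p$. Then $C^D(N,d,DN)(\QQ_p)$ is nonempty exactly in the following cases.
\begin{itemize}
\item $p$ is odd, $DN=p$, and either $p\equiv3\bmod4$ or $\leg{d/p}{p}=1$.
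\item $p$ is odd, $DN\ne p$, and
$$\leg{-d/p}{p}=1,\qquad \leg{-p}{q}=\begin{cases}-1&q\mid D\\ 1&q\mid N,\end{cases}\qquad \leg{-DN/p}{p}=\begin{cases}1&p\mid D\\ -1&p\mid N.\end{cases}$$
\item $p=2$ and $DN\in\{2,7\}$.
\item $p=2$, all $q\mid D$ are $5$ or $7\bmod8$, all $q\mid N$ are $1$ or $3\bmod8$, and $(-5DN,-2d)_2=1$.
\item $p=2$, all $q\mid D$ are $3\bmod4$, all $q\mid N$ are $1\bmod4$, and $d$ is odd.
\end{itemize}
\end{corollary}

\begin{proof} If $DN=p$, then $D=1$, and the claim follows from (1)--(3) of Theorem \ref{Quadratic}. Otherwise (7) is impossible. Condition (4) forces $p=2$ and $8=x^2+DNy^2$ with $DN\equiv 3\bmod 4$, and so it holds just for $DN=7$. By Hilbert reciprocity, the isomorphisms in (5) and (6) need only be tested at the odd primes. This gives the stated conditions on $q$ and on $DN/p$. Finally, for odd $p\mid m$ we have $(-mu,-pd)_p=\leg{-d/p}{p}$.\end{proof}

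\begin{corollary}\label{Ellenberg} Let $N>1$ and $d\ne1$ be squarefree. Then $C^1(N,d,N)$ has points over every completion of $\QQ$ if and only if all of the following hold.
\begin{enumerate}
\item For each $p\mid N$ which is inert in $\QQ(\sqrt d)$, either $p\equiv3\bmod4$ and $N\mid2p$, or $p=2$ and every odd prime factor of $N$ is $1\bmod4$.
\item For each $p\mid d$ with $p\nmid2N$, either $p$ is the norm of an integer of $\QQ(\sqrt{-N})$, or $\leg{-N}{p}=-1$ and $\leg{-p}{q}=1$ for all odd primes $q\mid N$.
\item Each $p\mid2N$ which ramifies in $\QQ(\sqrt d)$ falls under a case of Corollary \ref{Fricke}.
\end{enumerate}
\end{corollary}

\begin{proof} The point $\sqrt{-1/N}$ of the upper half plane gives a real point of $X_0(N)$ fixed by $w_N$, so there are real points. At split primes there are cusps. At an inert prime $p\nmid N$, (S1) holds with $a=Np$ and $\alpha=u$. Condition (1) is \cite[Corollary 6.2]{St14}. Condition (2), which goes back to \cite{Oz12,St14}, is Theorem \ref{Quadratic} for $p\nmid 2N$; when $N=2$ it always holds. Corollary \ref{Fricke} covers the remaining primes.\end{proof}

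\begin{example}\label{Ex26} The curve $C^{26}(1,d,26)$ has the equation $dy^2=-2x^6+19x^4-24x^2-169$ \cite{GR}. If $13\mid d$, it has no $\QQ_{13}$-point, because $\leg{-2}{13}=-1$. If $2$ ramifies in $\QQ(\sqrt d)$, it has a $\QQ_2$-point exactly when $(-130,-2d)_2=1$. This means that $d\equiv7\bmod8$, $d\equiv10\bmod16$ or $d\equiv14\bmod16$. In these three cases the equation has points above $x=0$, $x=\frac12$ and $x=\infty$ respectively.\end{example}

\begin{example} Let $2$ ramify in $\QQ(\sqrt d)$. By Theorem \ref{Quadratic}, $C^1(11,d,11)$ always has a $\QQ_2$-point, whereas $C^1(22,d,11)$ has one exactly when $d$ is even. So case {\rm(c)} of Theorem \ref{Main} cannot be omitted.\end{example}

\end{document}
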